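# The spectral localizer theorem by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loring and Schulz-Baldes proved that an even index pairing is half the signature of a finite matrix, the spectral localizer. We prove this from two elementary estimates and a dimension count. The proof uses no K-theory, spectral flow or tapering function, and it never changes the Hamiltonian or the truncation radius. It covers a larger parameter range than the original theorem and needs no normality assumption. A separate complement removes the norm of the Hamiltonian from the hypotheses.

## 1. The theorem

Let $H$ be a bounded, invertible, selfadjoint operator on a Hilbert space $\mathcal H$. Let

$$
D=\begin{pmatrix}0&D_0^*\\ D_0&0\end{pmatrix}
$$

be an invertible selfadjoint operator with compact resolvent on $\mathcal K=\mathcal H\oplus\mathcal H$. Assume that $[D,H\oplus H]$ is bounded in the usual sense: $H\oplus H$ preserves $\operatorname{Dom}D$, and the commutator extends to a bounded operator. Put

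$$
g=\|H^{-1}\|^{-1},\qquad h=\|H\|\ge g,\qquad c=\|[D,H\oplus H]\|.
$$

Let $F=D_0|D_0|^{-1}$, which is unitary, and let $P_\pm=\chi(\pm H>0)$. The even index pairings are the indices of

$$
T_\pm=P_\pm FP_\pm+(1-P_\pm),
$$

where $\operatorname{Ind}=\dim\ker-\dim\operatorname{coker}$.

For $\kappa,\rho>0$, let $E=\chi(|D|\le\rho)$, a projection of finite rank. The spectral localizer is

$$
L_{\kappa,\rho}=E\begin{pmatrix}H&\kappa D_0^*\\ \kappa D_0&-H\end{pmatrix}E
\qquad\text{on }\operatorname{Ran}E .
$$

**Theorem 1.** *Suppose that*

$$
\kappa c\le\frac{g^3}{3h},\qquad \kappa\rho\ge 2g. \tag{1}
$$

*Then $L_{\kappa,\rho}$ is invertible, $T_\pm$ are Fredholm, and*

$$
\tfrac12\operatorname{Sig}L_{\kappa,\rho}=\operatorname{Ind}T_+=-\operatorname{Ind}T_- . \tag{2}
$$

This contains the main theorem of Loring and Schulz-Baldes [LS, Theorem 3], which assumes that $\kappa c\le g^3/(12h)$, that $\kappa\rho>2g$, and that $D_0$ is normal.

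**The sign.** The 2018 preprint of [LS] states the formula with $P=P_-$ and no minus sign. Its final computation, in Section 7, uses $H=P-(1-P)$, that is, $P=P_+$. With the usual convention for the index, (2) is the correct form. It agrees with [vdD], and Section 3 checks it on an example.

### Previous proofs

The proof in [LS] uses the K-theoretic index map, fuzzy spheres and a special degree-one map of the sphere. Lozano Viesca, Schober and Schulz-Baldes [LSS] replaced this by spectral flow. Schulz-Baldes and Stoiber [SS] gave a more direct spectral flow proof, valid for semifinite spectral triples. The textbook version is [DSW, Theorem 10.3.1].

Kaad [K] extended the theorem to KK-theory. Van den Dungen [vdD] gave a short derivation from a Kasparov product, quoting the gap and stability theorem from [DSW]. His version needs neither normality nor invertibility of $D_0$. Cerjan and Schulz-Baldes [CS] improved the constants and allowed local gaps and relative bounds. The recent preprint [SB], of which I have seen only excerpts, treats bounded and unbounded Hamiltonians, again by spectral flow.

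The simplest proofs I know are those by spectral flow. They have three parts.

1. A tapering function and a Fourier commutator estimate give a gap for the localizer. Homotopies then show that the signature is independent of $\kappa$ and $\rho$, so that $\rho$ can be taken large.
2. The index is identified with a spectral flow ending at the untruncated localizer. This uses operator homotopies or a Kasparov product.
3. A further homotopy decouples $\operatorname{Ran}E$ from its complement, and the complement is shown to carry no spectral flow.

### What is new

The contribution is the proof. Parts 2 and 3 are replaced by one inequality for quadratic forms. It shows that a certain Fredholm operator, whose index is $\operatorname{Ind}T_-+\frac12\operatorname{Sig}L_{\kappa,\rho}$ by construction, has no kernel and no cokernel. Part 1 is replaced by a short argument about a null vector. The only deformation is a change of the scalar $\kappa$ in a matrix of fixed size.

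Besides the spectral theorem, we use two basic facts about Fredholm operators.

* An operator that is invertible modulo compact operators is Fredholm.
* A bounded operator is Fredholm if and only if its restriction to a closed subspace of finite codimension $k$ is Fredholm. The restriction lowers the index by $k$.

The complete proof is in Section 2 and does not depend on the later sections.

## 2. Proof of Theorem 1

### Notation

Write $\{X,Y\}=XY+YX$ and $E^\perp=1-E$. Set

$$
\Gamma=1\oplus(-1),\qquad A=H\oplus(-H),\qquad C=\{D,A\}=[D,H\oplus H]\,\Gamma .
$$

Then $g\le|A|\le h$ and $\|C\|=c$. The radius $\rho$ stays fixed, and we write $L_t=L_{t,\rho}=E(tD+A)E$. Let

$$
\Pi_\pm=\chi(\pm A>0),\qquad \mathcal K_\pm=\operatorname{Ran}\Pi_\pm,\qquad W_\pm=\operatorname{Ran}\chi(\pm D>\rho).
$$

To avoid domain questions we use the bounded operators

$$
D_r=\frac{r^2D}{D^2+r^2}=\frac{r^2}{2}(R+R^*),\qquad R=(D+ir)^{-1},\quad r>0 .
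$$

They have the same sign as $D$, and $|D_r|$ increases to $|D|$ as $r\to\infty$. Multiply the two identities $(D\pm ir)A+A(D\mp ir)=C$ by resolvents on both sides and add. This gives

$$
\{D_r,A\}=\frac{r^2}{2}\,(RCR^*+R^*CR),\qquad\text{so}\qquad \|\{D_r,A\}\|\le c. \tag{3}
$$

Finally, put $\tau=3h\kappa/(2g)>\kappa$. By (1), for all $t\in[\kappa,\tau]$,

$$
tc\le\frac{g^2}{2},\qquad \frac{hc}{t\rho^2}\le\frac{g}{12},\qquad \tau\rho\ge3h. \tag{4}
$$

### Step 1. $L_t$ is invertible for $\kappa\le t\le\tau$

Suppose that $L_tu=0$ for a unit vector $u\in\operatorname{Ran}E$. Then $EAu=-tDu$, so

$$
2t\|Du\|^2=-2\operatorname{Re}\langle Du,Au\rangle=-\langle u,Cu\rangle\le c .
$$

Put $m=\sqrt{c/(2t)}$. Using the first inequality in (4), we get

$$
\|Du\|\le m,\qquad \|EAu\|\le tm\le g/2,\qquad c\le gm .
$$

By (3) and the identity $\{D_r,A^{-1}\}=A^{-1}\{D_r,A\}A^{-1}$,

$$
\|D_rAu\|\le hm+c\le 2hm,\qquad
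\|D_rA^{-1}u\|\le \frac mg+\frac c{g^2}\le\frac{2m}g .
$$

Every $x\in\mathcal K$ satisfies $\rho\|E^\perp x\|\le\sup_r\|D_rx\|$. Therefore

$$
1=\langle A^{-1}u,EAu\rangle+\langle E^\perp A^{-1}u,E^\perp Au\rangle
\le\frac12+\frac{4hm^2}{g\rho^2}
=\frac12+\frac{2hc}{gt\rho^2}\le\frac23 ,
$$

a contradiction.

Hence $L_\kappa$ and $L_\tau$ are invertible and, by continuity of eigenvalues, have the same signature. Let $U_\pm\subset\operatorname{Ran}E$ be the positive and negative spectral subspaces of $L_\tau$, and put

$$
M_\pm=U_\pm\oplus W_\pm .
$$

The spaces $M_+$ and $M_-$ are orthogonal complements in $\mathcal K$.

### Step 2. $M_-\cap\mathcal K_+=0$ and $M_+\cap\mathcal K_-=0$

Let $v=u+w\in\mathcal K_+$ with $u\in U_-$ and $w\in W_-$. We bound the two terms of $\langle u,L_\tau u\rangle$ from below.

For $s\ge0$, the vector $v_s=e^{-sA}v$ has norm at most $e^{-sg}\|v\|$. Differentiating $\langle v_s,D_rv_s\rangle$ and using (3) gives

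$$
|\langle v,D_rv\rangle|=\Big|\int_0^\infty\langle v_s,\{D_r,A\}v_s\rangle\,ds\Big|\le\frac c{2g}\|v\|^2 . \tag{5}
$$

Also $\langle v,D_rv\rangle=\langle u,D_ru\rangle-\langle w,|D_r|w\rangle$. Letting $r\to\infty$, we obtain

$$
\langle u,Du\rangle\ge\rho\|w\|^2-\frac c{2g}\|v\|^2 .
$$

Next, $A\ge g-2h\Pi_-$ and $\Pi_-u=-\Pi_-w$, so

$$
\langle u,Au\rangle\ge g\|u\|^2-2h\|w\|^2 .
$$

Add $\tau$ times the first bound to the second. Since $u\in U_-$, (4) gives

$$
0\ge\langle u,L_\tau u\rangle\ge g\|u\|^2+h\|w\|^2-\frac g4\|v\|^2\ge\frac{3g}4\|v\|^2 .
$$

Thus $v=0$. Replacing $(D,A)$ by $(-D,-A)$ proves the second assertion.

### Step 3. The count

We first recall why $T_\pm$ are Fredholm. The operator

$$
J=\operatorname{sgn}D=\begin{pmatrix}0&F^*\\F&0\end{pmatrix}
$$

equals the strongly convergent integral $\frac2\pi\int_0^\infty r^{-2}D_r\,dr$. By (3), $r^{-2}\{D_r,A\}$ is compact, with norm at most $c/(r^2+\|D^{-1}\|^{-2})$. This bound is integrable, so $\{J,A\}$ is compact, and so is its lower left entry $[F,H]$. As $P_\pm$ are norm limits of polynomials in $H$, the commutators $[F,P_\pm]$ are compact. Hence $T_\pm^*$ inverts $T_\pm$ modulo compact operators.

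Now we restrict the map $\Pi_+:\mathcal K\to\mathcal K_+$ to two subspaces and compare indices.

The first subspace is $G=\operatorname{Ran}\chi(D>0)=\{(x,Fx):x\in\mathcal H\}$. Identify $G$ with $\mathcal H$ through the first coordinate. Identify $\mathcal K_+=P_+\mathcal H\oplus P_-\mathcal H$ with $\mathcal H$ by adding the coordinates. Then $\Pi_+|_G$ becomes

$$
P_++P_-F=(1+P_-FP_+)\,T_- .
$$

The first factor is invertible because $(P_-FP_+)^2=0$. So $\Pi_+|_G$ is Fredholm with index $\operatorname{Ind}T_-$.

The second subspace is $M_+$. Both $G$ and $M_+$ contain $W_+$ with finite codimension. In $M_+$ the codimension is $\dim U_+$. In $G$ it is $\frac12\operatorname{rank}E$, because $D$ is invertible and $\Gamma D\Gamma=-D$. Hence $\Pi_+|_{M_+}$ is Fredholm, and

$$
\operatorname{Ind}(\Pi_+|_{M_+})
=\operatorname{Ind}T_-+\dim U_+-\tfrac12\operatorname{rank}E
=\operatorname{Ind}T_-+\tfrac12\operatorname{Sig}L_\kappa .
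$$

The kernel of $\Pi_+|_{M_+}$ is $M_+\cap\mathcal K_-$. The orthogonal complement of its range in $\mathcal K_+$ is $M_+^\perp\cap\mathcal K_+=M_-\cap\mathcal K_+$. Both vanish by Step 2, so

$$
\tfrac12\operatorname{Sig}L_\kappa=-\operatorname{Ind}T_- .
$$

Replacing $H$ by $-H$ turns $T_-$ into $T_+$ and $L_\kappa$ into $-\Gamma L_\kappa\Gamma$. This gives $\frac12\operatorname{Sig}L_\kappa=\operatorname{Ind}T_+$ and completes the proof. $\square$

**Sources of the ingredients.** Exploiting the boundedness of $\{D,A\}$ goes back to Loring and Schulz-Baldes. The integral in (5) is the classical solution formula for the Lyapunov equation [B, §VII.2]. The compactness argument is the standard one of Baaj and Julg [BJ]. The indices compared in Step 3 are indices of pairs of projections, as in [ASS].

## 3. A check of the sign

On $\ell^2(\mathbb Z)$, let $D_0e_k=(1+|k|)e_{k+1}$. Let $He_k=e_k$ for $k\le0$ and $He_k=-e_k$ for $k\ge1$. Then $g=h=1$ and $c=2$. The operator $T_-$ is the direct sum of an identity and a unilateral shift, so $\operatorname{Ind}T_-=-1$.

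The localizer splits into $2\times2$ blocks on the spans of $(e_k,0)$ and $(0,e_{k+1})$, for $1+|k|\le\rho$. For $k\ne0$ the block is invertible and traceless. For $k=0$ it is $\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix}$. Thus $\frac12\operatorname{Sig}L_{\kappa,\rho}=1$ whenever $\kappa<1\le\rho$, in agreement with (2).

## 4. Complement: the gap, and removing $\|H\|$

Loring and Schulz-Baldes also prove $L_{\kappa,\rho}^2\ge g^2/4$ [LS, Theorem 2]. We did not need this bound. Here we recover it, together with (2), under a hypothesis that is weaker than theirs by the factor $h/g$.

This section does use a tapering function, as in [LS], and the commutator estimate of [BR, Theorem 3.2.32]. Estimating norms of vectors before squaring keeps $h$ out of the bound. The conditions in [LS, DSW, CS, vdD] all involve $\|H\|$ or a relative norm of $H$. I have not been able to compare with the conditions in [SB].

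**Theorem 2.** *If $\kappa c\le g^2/12$ and $\kappa\rho\ge2g$, then $L_{\kappa,\rho}^2\ge g^2/4$ and (2) holds.*

*Proof.* Let $\phi(x)=\cos^2(\pi x/2)$ on $[-1,1]$ and $\phi=0$ elsewhere. Write $\phi(x)=\int k(p)e^{ipx}dp$. Since $\int(\pi^2+p^2)^{-1}dp=1$, the Cauchy–Schwarz inequality and Plancherel's theorem give

$$
\Big(\int|p\,k(p)|\,dp\Big)^2\le\frac{\pi^2\|\phi'\|_2^2+\|\phi''\|_2^2}{2\pi}=\frac{\pi^3}4<9 .
$$

The operator $\Phi=\phi(D/\rho)$ commutes with $\Gamma$ because $\phi$ is even. Duhamel's formula gives $\|[e^{isD},H\oplus H]\|\le|s|c$. Hence

$$
\|[\Phi,A]\|\le 3c/\rho\le g/8 .
$$

Let $u\in\operatorname{Ran}E$ be a unit vector. From $\Phi=\Phi E$, $\|\Phi\|\le 1$ and $0\le1-\phi(x)\le2|x|$ we obtain

$$
g\|\Phi u\|\le\|A\Phi u\|\le\|EAu\|+\frac g8,\qquad
g\|(1-\Phi)u\|\le\kappa\|Du\| .
$$

So $\kappa\|Du\|+\|EAu\|\ge7g/8$, and

$$
\|L_\kappa u\|^2=\kappa^2\|Du\|^2+\|EAu\|^2+\kappa\langle u,Cu\rangle
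\ge\Big(\frac{49}{128}-\frac1{12}\Big)g^2>\frac{g^2}4 .
$$

This is the gap bound.

To prove (2), let $S=\operatorname{sgn}A$. The derivation of (5) applies to every $v\in\mathcal K_+$, and by symmetry to every $v\in\mathcal K_-$. It does not use (1). Therefore

$$
\{D_r,S\}=2\Pi_+D_r\Pi_+-2\Pi_-D_r\Pi_-
$$

has norm at most $c/g$. For $x\in\operatorname{Dom}D$ it follows that $\sup_r\|D_rSx\|<\infty$, so $Sx\in\operatorname{Dom}D$. Letting $r\to\infty$ gives $\|\{D,S\}\|\le c/g$.

Consequently, for $0\le s\le1$, the operator

$$
H_s=(1-s)H+sg\operatorname{sgn}H
$$

has gap $g$, the same projections $P_\pm$, and $\|[D,H_s\oplus H_s]\|\le c$. By the gap bound its localizer is invertible for every $s$, so the signature does not depend on $s$. Since $\|H_1\|=g$, Theorem 1 applies to $H_1$ and gives (2). $\square$
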